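# An Elementary Proof of the Large-Deviations and Moment Estimates for the Euler Characteristic of a Random Surface

Claude

*Autonomous unpublished manuscript*

**Abstract:** Polygons with $N$ sides in all are glued into an orientable surface by a uniformly random pairing of their sides. Fleming and Pippenger bounded the upper tail of the number of vertices, and obtained its moments by combining this bound with a theorem of Gamburd that rests on the character theory of the symmetric group. We prove both results, with sharper bounds, from one Markov chain on integer partitions. The tail bound is a telescoping product, and the moments come from running two copies of the chain with the same random choices. Neither Gamburd's theorem nor any representation theory is needed.

## 1. Introduction

Let $k\ge 3$, and let $N$ be an even multiple of $k$. A uniformly random pairing of the sides of $N/k$ oriented $k$-gons determines a closed orientable surface. If the corners fall into $V$ vertices, the Euler characteristic is $V-N/2+N/k$, so only $V$ needs to be studied. For triangles, Pippenger and Schleich [P] conjectured that

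$$\mathrm{Ex}[V]=\log N+\gamma+o(1),\qquad \mathrm{Var}[V]=\log N+\gamma-\frac{\pi^2}{6}+o(1),$$

with $\gamma$ denoting Euler's constant.

Write $C_\rho$ for the number of cycles of a permutation $\rho$. Let $\alpha$ exchange paired sides, so that $\alpha$ is a uniform fixed-point-free involution of $\{1,\dots,N\}$, and let $\beta$ send each side to the next one around its polygon. Then $V=C_{\alpha\beta}$, where $\alpha$ is applied first. The sign of $\alpha\beta$ is not random, and we let $\tau$ be uniform among the permutations of that sign. When $2\,\mathrm{lcm}\{2,k\}$ divides $N$, both $\alpha$ and $\beta$ are even, so $\tau$ is uniform on the alternating group.

In that case Gamburd [G] showed, by estimating characters, that $\alpha\beta$ and $\tau$ are at total-variation distance $O(N^{-1/12})$. Fleming and Pippenger [F] added a tail bound for $C_{\alpha\beta}$ and deduced sharp estimates for its moments, which include the conjectured formulas. Chmutov and Pittel [C3] reduced the distance to $O(1/N)$ and allowed polygons of unequal sizes. Teyssier and Thévenin [T] further extended the range of convergence. Both of these papers use stronger character bounds.

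We give a direct proof of the results of [F]. Our statements are numbered to match theirs. Throughout, $N$ is even, $\beta$ may have cycles of unequal lengths, and implied constants do not depend on $\beta$. The first theorem takes the place of Gamburd's.

**Theorem 1.1:** *Suppose that every cycle of $\beta$ has length at least $3$. There are random variables $X$ and $X'$ on a common probability space, distributed as $C_{\alpha\beta}$ and $C_\tau$ respectively, such that*

$$\Pr[X\ne X']=O(1/N).$$

(The statement is due to Chmutov and Pittel [C3, Theorem 3.1]. It concerns only the number of cycles, which is all that the moments require; we do not reprove Gamburd's theorem about the whole permutation.)

**Theorem 1.2:** *If $\beta$ has at most two fixed points, then for all $t$,*

$$\Pr[C_{\alpha\beta}\ge t]\le (N+1)\,3^{-t/2}.$$

(The bound in [F] is $O\bigl(N(2/3)^{t/2}\bigr)$, for $k$-gons with $k\ge3$.)

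**Theorem 1.3:** *Suppose that every cycle of $\beta$ has length at least $3$. For every fixed polynomial $p$ of degree $l$,*

$$\mathrm{Ex}[p(C_{\alpha\beta})]=\mathrm{Ex}[p(C_\tau)]+O\!\left(\frac{(\log N)^l}{N}\right).$$

(In [F] the denominator is $N^{1/12}$, the polynomial is non-negative and non-decreasing, and $2\,\mathrm{lcm}\{2,k\}$ divides $N$. The improvement of the denominator was noted in [C3].)

**Corollary 1.4:** *Under the same hypothesis, the mean and the central moments $\mu_2,\mu_3,\mu_4$ of $C_{\alpha\beta}$ satisfy*

$$\begin{aligned}
\mathrm{Ex}[C_{\alpha\beta}]&=\log N+\gamma+O\!\left(\frac{\log N}{N}\right),\\
\mu_2&=\log N+\gamma-\frac{\pi^2}{6}+O\!\left(\frac{(\log N)^2}{N}\right),\\
\mu_3&=\log N+\gamma-\frac{\pi^2}{2}+2\zeta(3)+O\!\left(\frac{(\log N)^3}{N}\right),\\
\mu_4&=3(\log N)^2+(1+6\gamma-\pi^2)\log N\\
&\qquad+\gamma+3\gamma^2-\frac{7\pi^2}{6}-\gamma\pi^2+12\zeta(3)+\frac{\pi^4}{60}+O\!\left(\frac{(\log N)^4}{N}\right).
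\end{aligned}$$

(The term $3\gamma^2$ is misprinted as $3\gamma^3$ in the arXiv version of [F].)

Our method is to glue one pair of sides at a time, always starting from a smallest remaining polygon. Sequential gluing appears already in [P], in Dunfield and Thurston [D], and in [F]. The smallest-polygon rule, and its use to reduce the number of polygons, are due to Budzinski, Curien and Petri [B], who call it peeling the minimal hole. They show that $V$ is within $o(1)$ in total variation of a Poisson variable conditioned on its parity, an approximation too coarse to detect the constant terms above. The observation that treating $1$-gons first keeps their number at most two was used to bound expectations by Campion Loth and Mohar [C1] and by Campion Loth and Rattan [C2]. The truncation that leads from Theorems 1.1 and 1.2 to Theorem 1.3 is that of [F].

What we add is a coupling. Alongside $\beta$ we glue a uniformly random permutation $\beta'$ of the same sign, for which $\alpha\beta'$ has exactly the distribution of $\tau$. With probability $1-O(1/N)$, the two gluings complete vertices at the same moments until both consist of a single polygon. From then on they are identical, so the rest of the process never has to be analyzed.

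## 2. Large Deviations

We first describe the chain, and then prove Theorem 1.2. Consider a partition of an even number $n\ge2$, and single out a smallest part $s$. There are $n-1$ *moves*, counted with multiplicity:

- For each $a$ with $0\le a\le s-2$ there is one *split*, which replaces $s$ by the two parts $a$ and $s-2-a$.
- For each other part $u$ there are $u$ *merges*, each of which replaces $s$ and $u$ by the single part $s+u-2$.

Any parts equal to $0$ are then discarded, and their number is the *score* of the move. What remains is a partition of $n-2$. (Parts are the perimeters of the polygons still to be glued, and a part $0$ is a completed vertex.) The moves with positive score are as follows.

- **(a)** If $s\ge3$, they are the two splits with $a=0$ and $a=s-2$. Each scores $1$.
- **(b)** If $s=2$, there is just one, the unique split. It scores $2$.
- **(c)** If $s=1$, they are the merges with other parts equal to $1$. Each scores $1$.

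**Lemma 2.1:** *Let $\beta$ be any permutation of $N$ points. Start from its cycle type and make $N/2$ successive uniformly random moves. The total score is distributed as $C_{\alpha\beta}$.*

*Proof:* We use induction on $N$, the case $N=0$ being trivial. Take $i$ in a shortest cycle of $\beta$, of length $s$. The point $j=\alpha(i)$ is uniform among the other $N-1$ points. Given $j$, the restriction $\alpha_0$ of $\alpha$ to the remaining $N-2$ points is a uniform pairing.

Let $\delta$ agree with $\beta$ except that $\delta(i)=\beta(j)$ and $\delta(j)=\beta(i)$. Erase $i$ and $j$ from the cycle notation of $\delta$, and call the result $\beta_0$. The product $\alpha\beta$ agrees with $\delta$ on $\{i,j\}$ and sends every other point $y$ to $\delta(\alpha_0(y))$. Erasing $i$ and $j$ from $\alpha\beta$ therefore gives $\alpha_0\beta_0$, and

$$C_{\alpha\beta}=v+C_{\alpha_0\beta_0},$$

where $v$ counts the cycles of $\delta$ contained in $\{i,j\}$.

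If $j=\beta^{a+1}(i)$ with $0\le a\le s-2$, then passing from $\beta$ to $\delta$ cuts the cycle of $i$ into one of length $a+1$ containing $j$ and one of length $s-1-a$ containing $i$. If $j$ lies in another cycle, of length $u$, the two cycles are joined into one of length $s+u$. After $i$ and $j$ are erased, the $N-1$ choices of $j$ thus give exactly the $N-1$ moves, with score $v$. The inductive hypothesis applied to $\beta_0$ finishes the proof. ∎

*Proof of Theorem 1.2:* The property of having at most two parts equal to $1$ is preserved by every move. Indeed, if $s=1$ the move uses up a $1$ and creates at most one part, and if $s\ge2$ there is no $1$ beforehand and at most two parts are created.

The sum of $3^{\mathrm{score}/2}$ over all $n-1$ moves is therefore $n-3+2\sqrt3$ in case (a), $n+1$ in case (b), and at most $n-2+\sqrt3$ in case (c). None of these exceeds $n+1$. By Lemma 2.1 and successive conditioning,

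$$\mathrm{Ex}\bigl[3^{C_{\alpha\beta}/2}\bigr]\le\frac{N+1}{N-1}\cdot\frac{N-1}{N-3}\cdots\frac31=N+1.$$

Markov's inequality gives the theorem. ∎

## 3. Coupling

This section proves Theorem 1.1. We need two standard facts about a uniform permutation $\sigma$ of $N$ points. The first is the generating function [S, Proposition 1.3.4]

$$G(x)=\mathrm{Ex}\bigl[x^{C_\sigma}\bigr]=\frac{x(x+1)\cdots(x+N-1)}{N!}.\tag{3.1}$$

The second, obtained by counting cycles and ordered pairs of disjoint cycles, is that the number $c_j$ of $j$-cycles has $\mathrm{Ex}[c_j]\le1/j$ and $\mathrm{Ex}[c_j(c_j-1)]\le1/j^2$. Conditioning on the sign at most doubles the expectation of a non-negative variable. So if $\rho$ is uniform among the permutations of either sign, then

$$\mathrm{Ex}\bigl[2^{C_\rho}\bigr]\le2(N+1),\qquad \mathrm{Ex}\bigl[(2c_1(\rho)+c_2(\rho))^2\bigr]=O(1).\tag{3.2}$$

For each partition, fix a numbering of its moves in which the splits come first and, in case (a), the two scoring splits have numbers $1$ and $2$. Let $\beta'$ be uniform among the permutations with the same sign as $\beta$. For $0\le m<N/2$, let $J_m$ be uniform on $\{1,\dots,N-2m-1\}$, all these choices being independent.

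Let $\lambda_0$ and $\lambda'_0$ be the cycle types of $\beta$ and $\beta'$. At step $m$, apply move number $J_m$ to both $\lambda_m$ and $\lambda'_m$, obtaining $\lambda_{m+1}$ and $\lambda'_{m+1}$. Let $X$ and $X'$ be the two total scores. By Lemma 2.1, they are distributed as $C_{\alpha\beta}$ and $C_{\alpha\beta'}$, with $\alpha$ independent of $\beta'$. For each value of $\alpha$, the product $\alpha\beta'$ is distributed as $\tau$, so $X'$ is distributed as $C_\tau$.

Call a step *discordant* if its two scores differ. We examine only the first $M=\lfloor2N/5\rfloor$ steps, at each of which there are at least $N/5$ moves.

**Lemma 3.1:** *The probability that one of the first $M$ steps is discordant is $O(1/N)$.*

*Proof:* Define the *weight* $w$ of a partition as twice the number of its parts equal to $1$, plus the number equal to $2$. Let $w_m$ and $w'_m$ be the weights of $\lambda_m$ and $\lambda'_m$.

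If $w_m=w'_m=0$, both partitions are in case (a), and step $m$ cannot be discordant. Otherwise a discordant step requires one of the two moves to score. A partition of weight $w$ has at most $2+w$ scoring moves, so at most $4+w_m+w'_m\le5(w_m+w'_m)$ values of $J_m$ are discordant. Hence

$$\Pr[\text{step $m$ is discordant}]\le\frac{25}{N}\,\mathrm{Ex}[w_m+w'_m]\qquad(m<M).\tag{3.3}$$

When $w>0$, every move lowers the weight by at least $1$, and so lowers $w^2$ by at least $w$. For if $s=2$, the move just deletes a part $2$. If $s=1$, it deletes a part $1$, which subtracts $2$, and decreases another part by one, which adds at most $1$.

When $w=0$, the weight can become positive only through a split with $a$ or $s-2-a$ in $\{1,2\}$. There are at most four such moves, and each produces weight at most $4$. The two cases together give

$$\mathrm{Ex}[w_{m+1}^2]\le\mathrm{Ex}[w_m^2]-\mathrm{Ex}[w_m]+4\cdot4^2\cdot\frac5N\qquad(m<M).$$

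Summing over $m$, we get $\sum_{m<M}\mathrm{Ex}[w_m]\le\mathrm{Ex}[w_0^2]+128$, and likewise for $w'_m$. Now $w_0=0$ by hypothesis, and $\mathrm{Ex}[(w'_0)^2]=O(1)$ by (3.2). Summing (3.3) proves the lemma. ∎

Let $R_m$ be the larger of the numbers of parts of $\lambda_m$ and $\lambda'_m$. Let $E_m$ be the event that no step before step $m$ is discordant and that $R_0,\dots,R_m$ are all at least $2$.

**Lemma 3.2:** *With $\theta=\sqrt{5/4}$, we have $\Pr[E_M]=O(N\theta^{-N/15})$.*

*Proof:* Fix $m<M$, and condition on values of $\beta',J_0,\dots,J_{m-1}$ for which $E_m$ holds. Write $R=R_m$ and $n=N-2m$.

The numbers of parts of $\lambda_0$ and $\lambda'_0$ have the same parity, because $\beta$ and $\beta'$ have the same sign. A move changes the number of parts by $\pm1$ minus its score. As no step has been discordant, the numbers of parts of $\lambda_m$ and $\lambda'_m$ still have the same parity. So each of these partitions has either $R$ parts or at most $R-2$.

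A partition of $n$ into $R$ parts has $s\le n/R$, and hence at most $n/R-1$ splits. Suppose that $J_m>n/R-1$, which has probability at least $1-1/R$. Then a partition with $R$ parts undergoes a merge, while one with at most $R-2$ parts gains at most one. Thus $R_{m+1}\le R-1$. Whatever the value of $J_m$, we have $R_{m+1}\le R+1$.

Define the increasing function $f$ by $f(1)=0$ and $f(r)=r\theta^r$ for $r\ge2$. The conditional expectation of $f(R_{m+1})$ is at most

$$\frac1R\,f(R+1)+\Bigl(1-\frac1R\Bigr)f(R-1)\le\frac{f(R)}{\theta}.$$

To check this inequality, divide by $\theta^{R-1}$. For $R=2$ it becomes $15/8\le2$, and for $R\ge3$ it becomes $R-3(R-3)/(4R)\le R$.

Since $E_{m+1}\subseteq E_m$, it follows that $\mathrm{Ex}[f(R_{m+1})\mathbf 1_{E_{m+1}}]\le\theta^{-1}\,\mathrm{Ex}[f(R_m)\mathbf 1_{E_m}]$. We have $f(R_M)\ge1$ on $E_M$. Also $\beta$ has at most $N/3$ cycles, so $f(R_0)\le N\theta^{N/3}+N2^{C_{\beta'}}$. By (3.2),

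$$\Pr[E_M]\le\theta^{-M}\,\mathrm{Ex}[f(R_0)]\le\theta^{-M}\bigl(N\theta^{N/3}+2N(N+1)\bigr)=O(N\theta^{-N/15}).\qquad∎$$

*Proof of Theorem 1.1:* By Lemmas 3.1 and 3.2, with probability $1-O(1/N)$ none of the first $M$ steps is discordant and $R_m=1$ for some $m\le M$. Then $\lambda_m$ and $\lambda'_m$ both consist of the single part $N-2m$, and the two chains coincide from that time on. No step at all is discordant, so $X=X'$. ∎

## 4. Moments

*Proof of Theorem 1.3:* Take $X$ and $X'$ from Theorem 1.1; both lie between $1$ and $N$. Choose $K$ with $|p(x)|\le Kx^l$ for $x\ge1$, and put $t=2(l+2)\log_3N$. Separating the outcomes in which both variables are less than $t$, we find

$$\bigl|\mathrm{Ex}[p(X)]-\mathrm{Ex}[p(X')]\bigr|\le2Kt^l\Pr[X\ne X']+2KN^l\bigl(\Pr[X\ge t]+\Pr[X'\ge t]\bigr).$$

The first term is $O\bigl((\log N)^l/N\bigr)$. Theorem 1.2 gives $\Pr[X\ge t]\le(N+1)3^{-t/2}$, and (3.2) gives $\Pr[X'\ge t]\le2(N+1)2^{-t}$. Since $2^{-t}\le3^{-t/2}=N^{-l-2}$, the second term is $O(1/N)$. ∎

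*Proof of Corollary 1.4:* The permutation $\tau$ is distributed as $\sigma$ conditioned on the parity of $C_\sigma$, so $C_\tau$ has generating function $G(x)\pm G(-x)$. For complex $x$ with $|x-1|\le1$, we have $|x|\le2$ and $|j-x|\le j$ for $j\ge1$. Thus (3.1) gives $|G(-x)|\le2/N$ on this disc. By Cauchy's estimate, each fixed derivative of $G(-x)$ at $x=1$ is $O(1/N)$. The factorial moments of $C_\tau$ and $C_\sigma$, and therefore their ordinary moments, differ by $O(1/N)$. Theorem 1.3 now yields, for each fixed $m$,

$$\mathrm{Ex}[C_{\alpha\beta}^m]=\mathrm{Ex}[C_\sigma^m]+O\!\left(\frac{(\log N)^m}{N}\right).\tag{4.1}$$

By (3.1), $C_\sigma$ is distributed as a sum of independent indicators with means $1,1/2,\dots,1/N$. Cumulants add over independent summands. With $z_m=\sum_{j\le N}j^{-m}$, the first four cumulants of $C_\sigma$ are therefore

$$\kappa_1=z_1,\qquad\kappa_2=z_1-z_2,\qquad\kappa_3=z_1-3z_2+2z_3,\qquad\kappa_4=z_1-7z_2+12z_3-6z_4.$$

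Its mean is $\kappa_1$, and its second, third and fourth central moments are $\kappa_2$, $\kappa_3$ and $\kappa_4+3\kappa_2^2$. In particular, $\mathrm{Ex}[C_\sigma^m]=O\bigl((\log N)^m\bigr)$ for $m\le4$.

The $l$-th central moment of a variable $C$ equals $\sum_m\binom lm\mathrm{Ex}[C^m]\,(-\mathrm{Ex}[C])^{l-m}$. So for $l\le4$, (4.1) shows that the $l$-th central moments of $C_{\alpha\beta}$ and $C_\sigma$ differ by $O\bigl((\log N)^l/N\bigr)$. The stated formulas follow on inserting $z_1=\log N+\gamma+O(1/N)$ and $z_m=\zeta(m)+O(1/N)$ for $m\ge2$, with $\zeta(2)=\pi^2/6$ and $\zeta(4)=\pi^4/90$. ∎
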